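\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sq}{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Herman-Kluk Approximation\\ for Polynomially Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a general Hamiltonian, the Herman-Kluk formula is known to approximate the quantum propagator only for times of order $|\log\hbar|$. Numerical experiments have long suggested that sums over classical trajectories stay accurate for a power of $1/\hbar$. We prove this for a dense set of time independent Hamiltonians, in every dimension $d\geq2$, with no hyperbolicity or integrability assumption.\\
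On a compact regular energy band, every smooth Hamiltonian has arbitrarily small $C^{2,\alpha}$ perturbations, independent of $t$ and $\hbar$, with the following property. For all small $\hbar$, once an explicit set of trajectories of measure at most $\hbar^\kappa$ is discarded, the leading order Herman-Kluk formula propagates most coherent states with error at most $\hbar^\kappa$ up to time $\hbar^{-\kappa}$. Quantum and classical correlation functions agree on the same time scale. The constants $\alpha,\kappa>0$ are absolute.
\end{abstract}

\section{Introduction and Results}
This paper concerns the Schr\"odinger equation
\begin{equation}
i\hbar\,\partial_t\psi(t)=\hat H\psi(t),\qquad \psi(t)\in L^2(\R^d),\quad d\geq2,
\end{equation}
where $\hat H=Op^w_\hbar[H]$ is the Weyl quantization of a real function which depends neither on $t$ nor on $\hbar$. We take $H=H_0+W$. Here $H_0$ is smooth and subquadratic (its derivatives of order $\geq2$ are bounded), and $W\in C^{2,\alpha}(\R^{2d})$ has compact support. Then $\hat W$ is a Hilbert-Schmidt operator and $U(t)=\e^{-it\hat H/\hbar}$ is well defined.

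Let $z_t=(q_t,p_t)$ be the solution of $\dot z_t=J\nabla H(z_t)$ with $z_0=z=(q,p)$, where $J(q,p)=(p,-q)$. Its stability matrix and its symmetrized action are
$$
F_t(z)=\partial_zz_t=\begin{pmatrix}A_t&B_t\\C_t&D_t\end{pmatrix},\qquad
\delta_t(z)=\int_0^t\bigl(p_s\cdot\dot q_s-H(z_s)\bigr)ds+\frac{p\cdot q-p_t\cdot q_t}2 .
$$
The Herman-Kluk prefactor is
$$
a_t(z)=2^{-d/2}{\det}^{1/2}Z_t,\qquad Z_t=A_t+D_t+i(C_t-B_t),
$$
where the root is continuous in $t$ and $a_0=1$. The coherent states are $\varphi_z=\hat T(z)\Lambda_\hbar g$, where
$$
g(x)=\pi^{-d/4}\e^{-|x|^2/2},\quad \Lambda_\hbar u(x)=\hbar^{-d/4}u(x/\sqrt\hbar),\quad
\hat T(z)=\e^{\frac i\hbar(p\cdot x-q\cdot\hbar D_x)}.
$$
Scalar products are linear in the first argument. For a measurable set $G\subset\R^{2d}$ we put
\begin{equation}
\boxed{U_G(t)\psi=(2\pi\hbar)^{-d}\int_Ga_t(z)\,\e^{\frac i\hbar\delta_t(z)}\langle\psi,\varphi_z\rangle\,\varphi_{z_t}\,dz}
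\end{equation}
For $G=\R^{2d}$ this is the formula of Herman and Kluk \cite{hk}. In computations on chaotic systems it is usual to discard some trajectories \cite{ka}, which amounts to taking a smaller $G$.

For smooth $H$ the formula was justified by Swart and Rousse \cite{sr} and by Robert \cite{ro}. The latter reached the time $\frac{1-\epsilon}{4\delta}|\log\hbar|$, where $\delta$ bounds the expansion rate of the flow. Tomsovic and Heller \cite{th} observed that semiclassical propagation can stay accurate well after such Ehrenfest times. With Sep\'ulveda \cite{sth} they argued that the breakdown time is a power of $1/\hbar$, even for systems which are not uniformly hyperbolic. Our main result shows that this happens arbitrarily close to any given Hamiltonian.

\begin{theorem}\label{T1}
There are absolute constants $\alpha,\kappa>0$ with the following property. Let $H_0$ be smooth and subquadratic. Let $I$ be a compact interval such that $\Sigma=H_0^{-1}(I)$ is compact and contains no critical point of $H_0$. For every $\epsilon>0$ there exist $\hbar_0>0$ and a real function $W$, supported in $\Sigma$, with $\|W\|_{C^{2,\alpha}}\leq\epsilon$, such that the following holds for $H=H_0+W$ and all $\hbar\in\,]0,\hbar_0]$.

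The set $G$ of Definition \ref{good} satisfies $|\Sigma\setminus G|\leq\hbar^\kappa$, and
\begin{equation}
\sup_{0\leq t\leq\hbar^{-\kappa}}\|U(t)\varphi_X-U_G(t)\varphi_X\|\leq\hbar^\kappa
\end{equation}
for all $X\in\Sigma$ outside a set of Lebesgue measure at most $\hbar^\kappa$.
\end{theorem}

The set $G$ is defined by classical mechanics alone. One discards the trajectories which hit the border of a certain grid, those which come back very close to themselves, and those along which the linearized equation is badly conditioned. The set does not depend on $t$ or $X$, and it changes only when $\hbar$ crosses a lacunary sequence. No bound is imposed on the growth of $F_t$ or $a_t$.

The second result mentions neither $G$ nor coherent states.

\begin{theorem}\label{T2}
One can choose $W$ and $\hbar_0$ in Theorem \ref{T1} so that, moreover,
\begin{equation}
\Bigl|(2\pi\hbar)^d\,\Tr\bigl(\hat f_1\,U(-t)\hat f_2\,U(t)\bigr)-\int f_1(z)f_2(z_t)\,dz\Bigr|
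\leq\hbar^\kappa\|f_1\|_{C^{2d}}\|f_2\|_{C^{2d}}
\end{equation}
for all $\hbar\leq\hbar_0$, all $|t|\leq\hbar^{-\kappa}$ and all smooth $f_1,f_2$ supported in $\Sigma$.
\end{theorem}

For a general smooth Hamiltonian, Egorov's theorem gives such an agreement for logarithmic times \cite{bgp,br}. The results known to us which go further for chaotic systems rely on hyperbolicity. Faure \cite{fa} proved a trace formula for Anosov maps up to any multiple of $|\log\hbar|$. Faure and Tsujii \cite{ft} obtained one for all large times, for a quantization built from the dynamics. Schubert \cite{sc} reached polynomial times for certain Lagrangian states in constant negative curvature. Taboada \cite{ta} studied coherent states near normally hyperbolic sets.

The function $W$ is given by an explicit random series, and almost every realization works. We do not prove the result for every Hamiltonian. In particular $W$ is not a potential, and we do not know whether it can be taken in $C^\infty$. The proof gives $\alpha=1/100$ and $\kappa=10^{-9}$, values which we have not tried to optimize.

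The proof has three parts. In Section 2 we show that the accuracy of the formula near one trajectory is governed by the condition number of a linear boundary value problem, which can be polynomial in $t$ when $F_t$ is exponentially large. In Section 3 we construct $W$. We prove that for most trajectories both this condition number and the inverse distance of closest return are polynomially bounded. The returns are the main difficulty, because a trajectory which comes back meets the same perturbation again. In Section 4 we add up the exponentially many local errors. They are orthogonal in mean square, and conservation of energy turns this averaged statement into one about a single $H$ and all $\hbar$.

Several ingredients have classical sources. The orthogonality is a form of Berry's diagonal approximation \cite{be}. Random perturbations depending on $\hbar$ were used to decorrelate actions in Anosov systems by Ingremeau and Vogel \cite{iv} and by Moy \cite{mo}. The bound on the condition number is a Wegner estimate \cite{we}. Comparing a trajectory with a Markov process until its first return goes back to Kesten and Papanicolaou \cite{kp}. Nearly closed orbits of typical systems were studied by Kaloshin and Hunt \cite{kh} and by Canzani and Galkowski \cite{cg}. They control all orbits at a stretched exponential scale, while we need most orbits at a polynomial scale.

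\section{Coherent States and Stable Trajectories}
In this section the constants depend only on $d$ and $\|H''\|_{C^{0,\alpha}}$, and on the bounded sets of ${\cal S}(\R^d)$ involved.

\subsection{Quadratic Hamiltonians}
Let $\sigma(z,z')=Jz\cdot z'$. We use the following standard formulas \cite{cr}:
\begin{gather}
\hat T(z)\hat T(z')=\e^{\frac i{2\hbar}\sigma(z,z')}\hat T(z+z'),\qquad
|\langle\varphi_X,\varphi_z\rangle|=\e^{-|X-z|^2/4\hbar},\label{weyl}\\
d\delta_t=\tfrac12\sigma(z_t,dz_t)-\tfrac12\sigma(z,dz).\label{ddelta}
\end{gather}
We write $\hat T_1$, $Op^w_1$ when $\hbar=1$. Given $z$, let $\mu_t$ be the propagator of $\hat H_2(t)=Op_1^w[\frac12H''(z_t)Y\cdot Y]$. The formula for the propagation of Gaussians gives $\langle g,\mu_tg\rangle=1/a_t(z)$. Differentiating in $t$, we get
\begin{equation}\label{r0}
\langle r_z^0,\mu_tg\rangle=0,\qquad\text{where }\ r^0_z=\frac{\dot a_t(z)}{a_t(z)}\,g+i\hat H_2(t)g .
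\end{equation}
The relation $\mu_t\hat T_1(Y)=\hat T_1(F_tY)\mu_t$ and the Fourier-Bargmann inversion formula give
\begin{equation}\label{inv}
(2\pi)^{-d}\int\langle f,\hat T_1(Y)g\rangle\,\hat T_1(F_tY)u\,dY=\langle u,\mu_tg\rangle\,\mu_tf .
\end{equation}

On $\C^{2d}$ let $\pi_\pm(q,p)=q\pm ip$, and let $\jmath v=(v,-iv)$ for $v\in\C^d$. Then $Z_t=\pi_+F_t\jmath$ and ${\rm Ran}\,\jmath=\ker\pi_-$. The Hermitian form
$$
\mathfrak h(u)=i\sigma(u,\bar u)=\tfrac12\bigl(|\pi_+u|^2-|\pi_-u|^2\bigr)
$$
is preserved by real symplectic matrices. For $0\leq s\leq t$ put
$$
\Pi_s=F_s\,\jmath\,Z_t^{-1}\pi_+F_tF_s^{-1}.
$$
The graph ${\cal L}\subset\R^{4d}$ of $F_t$ is Lagrangian for the form $(-\sigma)\oplus\sigma$.

\begin{lemma}\label{graph}
The Jacobian of $Y\mapsto(Y,F_tY)\in{\cal L}$ is $2^d|a_t|^2$. Moreover $\dot a_t/a_t=\frac12\Tr(JH''(z_t)\Pi_t)$, and $\Pi_t$ is a bounded Lipschitz function of the plane ${\cal L}$.
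\end{lemma}
{\bf Proof.} On ${\cal L}\otimes\C$ we have $\mathfrak h(u_0)=\mathfrak h(u_t)$. This says that $(u_0,u_t)\mapsto(\pi_-u_0,\pi_+u_t)$ is an isometry onto $\C^{2d}$. So the Jacobian is the modulus of the determinant of $Y\mapsto(\pi_-Y,\pi_+F_tY)$, which is $|\det Z_t|$. The formula for $\dot a_t/a_t$ is Liouville's formula. Finally $\Pi_tv$ is the second component of the preimage of $(0,\pi_+v)$ under this isometry. \sq

\subsection{The tube around a stable trajectory}
\begin{definition}
Let $K\geq1$. A point $z$ is $K$-stable on $[0,t]$ if every piecewise $C^1$ function $u:[0,t]\to\C^{2d}$ satisfies
\begin{equation}\label{stab}
\sup|u|\leq K\Bigl(|u(0)|+|u(t)|+\int_0^t|\dot u-JH''(z_s)u|\,ds+\sum|\text{\rm jumps of }u|\Bigr).
\end{equation}
\end{definition}
Solutions of the linearized equation may grow or decay exponentially along a stable trajectory. They cannot grow by a large factor and then decay by a large factor.

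Fix $t\geq0$, and numbers $\rho,\varepsilon>0$ such that $\varepsilon$ is small enough and
\begin{equation}\label{eps}
K^2(1+t)\rho^\alpha\leq\varepsilon,\qquad K\sqrt\hbar\leq\varepsilon\rho .
\end{equation}
The tube around $z'$ is the open set
$$
{\cal V}(z')=\{z:\ |z_s-z'_s|<\rho\ \text{ for }0\leq s\leq t\}.
$$
Let $\zeta=(z-z',z_t-z'_t)$, and let $w(z)$ be the orthogonal projection of $\zeta$ on the graph ${\cal L}$ of $F_t(z')$.

\begin{lemma}\label{tube}
Let $z'$ be $K$-stable on $[0,t]$. Then $w$ is a diffeomorphism from ${\cal V}(z')$ onto an open subset of ${\cal L}$ containing the ball $|w|<\rho/8K$. Every $z\in{\cal V}(z')$ is $2K$-stable, and
\begin{gather}
\zeta=w+O(\varepsilon|w|),\qquad d\zeta=dw+O(\varepsilon|dw|),\qquad \sup_{s\leq t}|z_s-z'_s|\leq4K|w|,\label{flat}\\
\frac{a_t(z)}{a_t(z')}=1+O(\varepsilon),\qquad \frac{\dot a_t}{a_t}(z)=\frac{\dot a_t}{a_t}(z')+O(\varepsilon).\label{ratio}
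\end{gather}
The Jacobian of $w$ is $2^d|a_t(z')|^2(1+O(\varepsilon))$.
\end{lemma}
{\bf Proof.} If $H''(z'_s)$ is changed by $O(\rho^\alpha)$, then (\ref{stab}) remains true with $2K$, by (\ref{eps}).

Let $u$ be the difference of two trajectories issued from the tube, or a solution of the linearized equation along one of them. Then $f=\dot u-JH''(z'_s)u$ is $O(\rho^\alpha|u|)$, so $\sup|u|\leq3K|(u(0),u(t))|$. For $v(s)=F_s(z')v(0)$ we get
$$
\bigl|\sigma(u(t),v(t))-\sigma(u(0),v(0))\bigr|=\Bigl|\int_0^t\sigma(f,v)ds\Bigr|
\leq C\varepsilon\,|(u(0),u(t))|\,|(v(0),v(t))| .
$$
Since ${\cal L}$ is Lagrangian, the angle between $(u(0),u(t))$ and ${\cal L}$ is $O(\varepsilon)$. Hence $w$ is an injective local diffeomorphism and (\ref{flat}) holds. If $|w(z)|<\rho/8K$ then $\sup|z_s-z'_s|\leq\rho/2$. So the image of $w$ is both open and closed in this ball, and contains it.

The graph of $F_t(z)$ is $O(\varepsilon)$-close to ${\cal L}$, so Lemma \ref{graph} gives the second estimate in (\ref{ratio}). For the first one, consider the linear equation with Hessian $(1-\eta)H''(z'_s)+\eta H''(z_s)$, $\eta\in[0,1]$. It satisfies (\ref{stab}) with $2K$. By variation of constants its matrices $Z_t,\Pi_s$ obey
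$$
\partial_\eta\log\det Z_t=\int_0^t\Tr\Bigl(\Pi_sJ\bigl(H''(z_s)-H''(z'_s)\bigr)\Bigr)ds .
$$
It remains to see that $\|\Pi_s\|\leq CK^2$. Given $v$, let $u$ solve the linear equation on each side of $s$, with $u(s-)=\Pi_sv$ and $u(s+)=\Pi_sv-v$. Then $\pi_-u(0)=\pi_+u(t)=0$, so
$$
|u(0)|^2+|u(t)|^2=\mathfrak h(u(s-))-\mathfrak h(u(s+))\leq2|v|\sup|u| .
$$
Together with (\ref{stab}) this gives $\sup|u|\leq CK^2|v|$. The statement on the Jacobian now follows from Lemma \ref{graph}. \sq

Fix $X\in\R^{2d}$. For $u\in{\cal S}(\R^d)$ put
$$
e(z,u)=a_t(z)\,\e^{\frac i\hbar\delta_t(z)}\langle\varphi_X,\varphi_z\rangle\,\hat T(z_t)\Lambda_\hbar u,
\qquad\gamma(z)=\e^{-|z-X|^2/8\hbar}.
$$
For $u,v$ in a bounded set of ${\cal S}$, (\ref{weyl}) gives
\begin{equation}\label{abs}
\hbar^{-d}|\langle e(z,u),e(z',v)\rangle|\leq C\gamma(z)\gamma(z')k(z,z'),\qquad
k(z,z')=\frac{\hbar^{-d}|a_t(z)a_t(z')|}{(1+|\zeta|/\sqrt\hbar)^{2d+1}}.
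\end{equation}

\begin{proposition}\label{one}
Let $z'$ be $K$-stable on $[0,t]$ and assume (\ref{eps}).

(i) We have $\int_{{\cal V}(z')}k(z,z')dz\leq C$. The region $|\zeta|\geq\sqrt\hbar/\varepsilon$ contributes $O(\varepsilon)$ to this integral.

(ii) Let $u,v$ be bounded in ${\cal S}$, and let $u_z=u+O(\varepsilon)$ in ${\cal S}$ for $z\in{\cal V}(z')$. Let $f=\Lambda_\hbar^{-1}\hat T(-z')\varphi_X$, and let $\mu_t$ be attached to $z'$. Then
$$
(2\pi\hbar)^{-d}\int_{{\cal V}(z')}\langle e(z,u_z),e(z',v)\rangle dz
=|a_t(z')|^2\langle u,\mu_tg\rangle\langle\mu_tf,v\rangle\langle g,f\rangle+O(\varepsilon\gamma(z')).
$$
\end{proposition}
{\bf Proof.} For (i), take $w$ as the variable of integration. In (ii) we may then assume $u_z=u$. By (\ref{weyl}) the integrand equals
$$
a_t(z)\overline{a_t(z')}\,\e^{i\Theta/\hbar}{\cal J}(\zeta/\sqrt\hbar),\qquad
{\cal J}(Y,Y')=\langle f,\hat T_1(Y)g\rangle\langle g,f\rangle\langle\hat T_1(Y')u,v\rangle,
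$$
where $\Theta=\delta_t(z)-\delta_t(z')-\frac12\sigma(z'_t,z_t)+\frac12\sigma(z',z)$. The Schwartz seminorms of ${\cal J}$ are $O(\gamma(z'))$. By (\ref{ddelta}), $2d\Theta$ is the value of $(-\sigma)\oplus\sigma$ on $(\zeta,d\zeta)$. This form vanishes on ${\cal L}$, so (\ref{flat}) gives $\Theta=O(\varepsilon|w|^2)$ in the ball $|w|<\rho/8K$. The complement of this ball contributes $O(\varepsilon\gamma(z'))$. By Lemma \ref{tube} the left hand side is therefore, up to $O(\varepsilon\gamma(z'))$,
$$
(4\pi\hbar)^{-d}\int_{\cal L}{\cal J}(w/\sqrt\hbar)\,dw=|a_t(z')|^2(2\pi)^{-d}\int{\cal J}(Y,F_t(z')Y)\,dY .
$$
We conclude with (\ref{inv}). \sq

\section{The Perturbation and its Classical Flow}
From now on $\alpha=1/100$, and $C,c$ are positive constants depending only on $H_0$ and $I$.

\subsection{Construction of $W$}
Near each point of $\Sigma$ there are symplectic coordinates $(\tau,E,y)\in\R\times\R\times\R^{2d-2}$ in which $H_0=E$ and the flow of $H_0$ is $\dot\tau=1$. We write $x=(E,y)$. We choose finitely many \emph{disjoint} boxes $\{|\tau|\leq\tau_0,\ x\in\Omega_i\}$ in such charts, where the $\Omega_i$ are closed rectangles on which $E\in I$, so that every $H_0$-orbit in $\Sigma$ meets one of the sections $\{0\}\times\Omega_i$ in each time interval of some fixed length.

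To obtain them, start from finitely many compact local sections with this last property and treat them one at a time. Each point of the next section can be moved a little along the flow, off the pieces already chosen, together with a small rectangle around it. Finitely many such rectangles cover the section, and we move them by distinct times. Then take $\tau_0$ small.

Let $\Omega$ be the disjoint union of the $\Omega_i$, with the measure $dE\,dy$. Points of different $\Omega_i$ are considered to be at infinite distance. Let $P_0:\Omega\to\Omega$ be the return map of $H_0$.

Take $\beta_1$ small and $\beta_{j+1}=\beta_j^{2000}$. We shall set $W=\sum_{j\geq1}W_j$. To describe the layer $W_j$ we drop the index $j$ and put
\begin{equation}
T=\beta^{-1/20},\qquad L=\beta^{36},\qquad\ell=\beta^{65},\qquad\lambda=\beta^{1600}.
\end{equation}
For $h\in\{L,\ell,\lambda\}$, an $h$-\emph{cell} is a cube $\Delta$ of the grid $h\mathbb Z^{2d-1}$ contained in some $\Omega_i$. Its \emph{core} is the set of its points at distance $\geq2\beta h$ from $\partial\Delta$, and $y_\Delta$ is the $y$-component of its center. Choose $\chi_\Delta\in C_0^\infty(\Delta)$, equal to $1$ at distance $\geq\beta h$ from $\partial\Delta$, with $|\partial^\nu\chi_\Delta|\leq C_\nu(\beta h)^{-|\nu|}$. Define
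\begin{align*}
V_1&=\sum_{\lambda\text{-cells}}\theta_\Delta\,\chi_\Delta, &
V_2&=\frac\omega2\sum_{\ell\text{-cells}}|y-y_\Delta|^2\chi_\Delta,\\
V_3&=\sum_{\ell\text{-cells}}\sigma(y-y_\Delta,b_\Delta)\,\chi_\Delta, &
V_4&=\sum_{L\text{-cells}}\sigma(y-y_\Delta,b'_\Delta)\,\chi_\Delta .
\end{align*}
Fix $\chi\in C_0^\infty(]0,1[)$ with $\int\chi=1$, and put in each box
\begin{equation}
W_j(\tau,x)=\sum_{k=1}^4\beta^{-1}\chi(\tau/\beta+6-k)\,V_k(x).
\end{equation}
Thus $W_j$ lives in $-5\beta<\tau<-\beta$, and a trajectory crosses $W_1,W_2,\dots$ in this order. All the coefficients, in all the layers, are independent random variables:
\begin{itemize}
\item $\omega$ is uniform in $[0,\beta^5]$;
\item $b_\Delta$ is uniform in $[-\beta^4\ell,\beta^4\ell]^{2d-2}$, and $b'_\Delta$ is uniform in $[-\beta^{50},\beta^{50}]^{2d-2}$;
\item $\theta_\Delta/\lambda^3$ has a density proportional to $\exp(-1/(1-s^2))$ on $]-1,1[$.
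\end{itemize}
The last density is of Gevrey class 2, so
\begin{equation}\label{char}
|\E\,\e^{-i\theta_\Delta/\hbar}|\leq C\exp\bigl(-c(\lambda^3/\hbar)^{1/2}\bigr).
\end{equation}
The derivatives of order $n$ of the $k$-th term of $W_j$ are $O(\beta^{-1}m_k(\beta h)^{-n})$, where $m_k=\lambda^3,\ \beta^5\ell^2,\ \beta^4\ell^2,\ \beta^{14}L^2$ respectively. Hence, for all values of the coefficients,
\begin{equation}\label{norms}
\|W_j\|_{C^2}\leq C\beta,\qquad\|W_j\|_{C^{2,\alpha}}\leq C\beta^{1/3},\qquad\|W_j\|_{C^3}\leq C/\ell .
\end{equation}
So $\|W\|_{C^{2,\alpha}}\leq\min(\epsilon,1)$ if $\beta_1$ is small. The set $\Sigma$ is invariant under the flow of $H$.

\subsection{Good trajectories}
Fix $j$ and identify $\Omega$ with the section $\tau=-5\beta$. The return map of $H$ is
$$
P=\Phi\circ Q,\qquad\Phi=Q^<\circ P_0\circ Q^>,
$$
where $Q^<,Q,Q^>$ are the passage maps through the layers of index $<j$, $=j$, $>j$. These maps preserve $E$ and the measure, and they are symplectic in $y$. The letter $D$ denotes the derivative in $y$ at fixed $E$. The return times lie in $[\tau_0,C]$.

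Call $x\in\Omega$ \emph{regular} if it lies in the core of an $L$-cell, of an $\ell$-cell and of a $\lambda$-cell, and if the $H_0$-orbit from $(0,x)$ to $(0,P_0x)$ stays at distance $\geq\beta$ from the edges $\{0\}\times\partial\Omega_i$. The points which are not regular have measure $O(\beta)$. Indeed the $2\beta$-neighborhood of the edges has volume $O(\beta^2)$, and an orbit which comes $\beta$-close to them spends a time $\geq c\beta$ in it.

On the ball of radius $2\beta^2$ around a regular point, $P_0$ is smooth with bounded derivatives. By (\ref{norms}), $Q^<$ has bounded first derivatives and second derivatives $O(T)$, while $\|Q^>-{\rm id}\|_{C^1}\leq\ell^2$. So on the ball of radius $\beta^2$,
\begin{equation}\label{mod}
\|D\Phi\|\leq C,\qquad\|D\Phi(x)-D\Phi(x')\|\leq CT(|x-x'|+\ell^2).
\end{equation}
A trajectory entering $W_j$ at a regular point sees only cutoffs $\chi_\Delta$ which are locally constant. Thus near such a point
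\begin{equation}\label{kick}
Q(E,y)=\bigl(E,\ y+(\e^{\omega J}-1)(y-y_\Delta)+b_\Delta+b'(x)\bigr).
\end{equation}
Here $\Delta$ is the $\ell$-cell of $x$, and $b'(x)$ is the coefficient of its $L$-cell.

The term $V_1$ does not appear in (\ref{kick}). While it is being crossed, $\dot\tau=1$, $\dot y=0$, and $E$ is shifted by $-\theta_\Delta\beta^{-1}\chi=O(\lambda^2)$. After the crossing, \emph{the trajectory and its stability matrix do not depend on $\theta_\Delta$, and the action has been shifted by $-\theta_\Delta$}.

Let $N=\lceil(T+2)/\tau_0\rceil+1$, so that $N\leq CT$.

\begin{definition}\label{good}
A point $x_0\in\Omega$ is good if the points $x_k=P^kx_0$, $0\leq k\leq N$, satisfy the following conditions.

(a) They are regular.

(b) They lie in distinct $\ell$-cells.

(c) For all $u_0,\dots,u_N\in\R^{2d-2}$ with $u_0=u_N=0$,
$$
\sum_{k<N}|u_{k+1}-DP(x_k)u_k|^2\geq\beta^{12}\sum_k|u_k|^2 .
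$$
$G_j$ is the set of $z\in\Sigma$, outside the parts $|\tau|\leq6\beta$ of the boxes, whose last crossing of the section before time $0$ is a good point. We take $G=G_j$ when $\lambda_{j+1}^4<\hbar\leq\lambda_j^4$.
\end{definition}
For $z\in G_j$ we denote the crossing times by $s_0<0<s_1<\dots<s_N$, so that $s_N>T+1$. The set $G_j$, the points $x_k$ and the times $s_k$ do not depend on the $\theta_\Delta$ of the layer $j$.

\begin{lemma}\label{gs}
Every $z\in G_j$ is $\beta^{-7}$-stable on $[0,t]$ for all $t\leq T$.
\end{lemma}
{\bf Proof.} Let ${\cal N}$ be the parenthesis in (\ref{stab}), and extend $u$ by $0$ outside $[0,t]$. The quantity $\nabla H(z_s)\cdot u(s)$ is conserved by the linearized flow, so it is $O({\cal N})$. Write $u(s_k)=(\tau_k,E_k,u_k)$ in box coordinates. Then $E_k=O({\cal N})$. The linearized flow from $s_k$ to $s_{k+1}$ is bounded, preserves $\partial_\tau$, and induces $DP(x_k)$ on the $y$-components. Therefore
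$$
|u_{k+1}-DP(x_k)u_k|\leq C{\cal N},\qquad|\tau_{k+1}-\tau_k|\leq C({\cal N}+|u_k|).
$$
By (c), $|u_k|\leq CN^{1/2}\beta^{-6}{\cal N}$. Hence $\sup|u|\leq CN^{3/2}\beta^{-6}{\cal N}\leq\beta^{-7}{\cal N}$. \sq

\subsection{Most trajectories are good}
\begin{proposition}\label{class}
For all values of the other layers, the expected measure of the set of points of $\Omega$ which are not good is $O(N^3\beta)$. Consequently, almost surely,
\begin{equation}\label{meas}
|\Sigma\setminus G_j|\leq T_j^{-16}\quad\text{for all large }j.
\end{equation}
\end{proposition}

We need a linearization lemma for sequences
\begin{equation}\label{seq}
x_{k+1}=\Phi(x_k+e_k),\qquad0\leq k<n\leq N,
\end{equation}
where the $e_k$ act on the $y$-component. Put $M_k=D\Phi(x_k+e_k)$ and $M_{m,k}=M_{m-1}\cdots M_k$.

\begin{lemma}\label{lin}
Assume that each $x_k+e_k$ is within $\beta^3$ of a regular point, and that $\|M_{m,k}\|\leq C\beta^{-10}$ for $k\leq m\leq n$. Let $\ell^2\leq s\leq\beta^{33}$. Change $x_0$ by $v$ and each $e_k$ by $v_k$, in the $y$-direction, with $|v|,|v_k|\leq s$. Then each $x_k$ changes by at most $\beta^{-11}s$, each $M_{m,k}$ changes by at most $\beta^{-32}s$, and $x_n$ changes by
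$$
M_{n,0}v+\sum_{k<n}M_{n,k}v_k+O(\beta^{-33}s^2).
$$
\end{lemma}
{\bf Proof.} Let $R=\beta^{-11}s$. As long as the points have moved by at most $R$, (\ref{mod}) bounds the Taylor remainder at each step by $CTR^2$. These remainders contribute at most $CNT\beta^{-10}R^2\leq\beta^{-33}s^2\leq s$. The linear terms contribute at most $CN\beta^{-10}s\leq R/2$. So the bound $R$ propagates. Each $M_k$ changes by $O(TR)$. Since $NT\beta^{-10}R$ is small, expanding the products shows that they change by at most $CNT\beta^{-20}R\leq\beta^{-32}s$. \sq

\noindent{\bf Proof of Proposition \ref{class}.} Since $P$ preserves the measure, (a) fails on a set of measure $O(N\beta)$.

\medskip\noindent\emph{Step 1: comparison with a Markov chain.}
Let $\xi_0,\xi_1,\dots$ be independent variables with the law of $b_\Delta$, independent of $\omega$ and of the $b'_\Delta$. We call \emph{chain} the sequence (\ref{seq}) with $e_k=\xi_k+b'(x_k)$, defined as long as it is regular. Its law does not depend on $\omega$.

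By (\ref{kick}), a regular orbit of $P$ obeys the same recursion with $\xi_k$ replaced by $b_\Delta+(\e^{\omega J}-1)(y_k-y_\Delta)$. Fix $x_0$, $\omega$ and the $b'_\Delta$. If $x_k$ lies in an $\ell$-cell $\Delta$ not visited before, $b_\Delta$ is independent of the past. It is uniform in a cube of side $2\beta^4\ell$, and it is shifted by $O(\beta^5\ell)$. So the conditional law of the sum is within $O(\beta)$ of the law of $\xi_k$ in total variation. We can therefore couple the orbit and the chain so that, outside an event of probability $O(N\beta)$, they have the same $e_k$ for all $k<N$ such that $x_0,\dots,x_k$ are regular and lie in distinct $\ell$-cells.

\medskip\noindent\emph{Step 2: condition (c).}
Along a regular orbit, $DP(x_k)=M_k\e^{\omega J}$. We want to bound the probability that (a) and (b) hold and (c) fails. By Step 1, up to an error $O(N\beta)$, we may assume that the $M_k$ are fixed and only $\omega$ is random. Put $v_k=M_k^{-1}u_{k+1}$ and
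$$
{\bf p}=(v_k-u_k)_{k<N},\qquad{\bf q}=\bigl(J(v_k+u_k)\bigr)_{k<N}.
$$
Then $|{\bf p}|^2+|{\bf q}|^2\geq2\sum|u_k|^2$, and
$$
\sum|u_{k+1}-M_k\e^{\omega J}u_k|^2\geq c\sum|v_k-\e^{\omega J}u_k|^2
=c\,\bigl|\cos\tfrac\omega2\,{\bf p}-\sin\tfrac\omega2\,{\bf q}\bigr|^2 .
$$
For two sequences $u,u'$ vanishing at both ends,
$$
{\bf p}\cdot{\bf q}'-{\bf p}'\cdot{\bf q}=2\sum_{k<N}\bigl(u_{k+1}\cdot Ju'_{k+1}-u_k\cdot Ju'_k\bigr)=0 .
$$
So the pairs $({\bf p},{\bf q})$ lie in a Lagrangian subspace which does not depend on $\omega$. By the spectral theorem, this subspace has an orthonormal basis $(\sin\phi_i\,{\bf e}_i,\cos\phi_i\,{\bf e}_i)$, $i\leq(2d-2)N$, with orthonormal ${\bf e}_i$. Thus (c) holds unless $|\sin(\phi_i-\omega/2)|\leq C\beta^6$ for some $i$. This has probability $O(N\beta)$.

\medskip\noindent\emph{Step 3: reduction of (b) to the chain.}
If (a) holds and (b) fails, choose two points of the orbit in the same $\ell$-cell whose indices are as close as possible. By invariance of the measure we may take the first index to be $0$, at the cost of a factor $N$. Step 1 applies up to the second index. So it is enough to prove, for the chain and for each $1\leq n\leq N$, that
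\begin{equation}\label{loop}
\int_\Omega\mathbb P\bigl(x_0,\dots,x_n\text{ are regular and }|x_n-x_0|\leq2d\ell\bigr)\,dx_0=O(N\beta).
\end{equation}
We split this event in two parts.

\medskip\noindent\emph{Step 4: the case where $\|M_{n,k}\|>\beta^{-5}$ for some $k$.}
Consider the event that a given $k$ is the largest such index. A symplectic matrix and its inverse have the same norm, so all partial products between $k$ and $n$ are $O(\beta^{-10})$. Fix all variables except $\xi_k$. Suppose that the event occurs for one value $\xi_k^*$, with matrix $M^*_{n,k}$.

Apply Lemma \ref{lin} from the index $k$ on, with $s=C\beta^4\ell$. When $\xi_k$ varies, the later points move by $O(\beta^{58})$. So they stay in the same $L$-cells, and the later $e_m$ do not change. The Taylor remainder is less than $\ell$. Hence any other value for which the event occurs satisfies
$$
|M^*_{n,k}(\xi_k-\xi_k^*)|\leq C\ell .
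$$
This confines $\xi_k$ to a slab of width $C\beta^5\ell$, which has probability $O(\beta)$. The sum over $k$ is $O(N\beta)$.

\medskip\noindent\emph{Step 5: the case where $\|M_{n,k}\|\leq\beta^{-5}$ for all $k$.}
Let $\bar x_k=\Phi^kx_0$, and let $\bar M_{m,k}$ be the matrices of this sequence. They do not depend on the layer $j$.

We first remove an exceptional set. For $1\leq k\leq N$, let ${\cal X}_k$ be the set of $x_0$ such that $\bar x_0,\dots,\bar x_k$ satisfies the hypotheses of Lemma \ref{lin}, and
$$
|\bar x_k-x_0|\leq2dL,\qquad\|\bar M_{k,0}-1\|>\beta .
$$
Fix $E$ and take a cube of side $\beta^{34}$ in $y$ which meets ${\cal X}_k$. By Lemma \ref{lin}, $D\Phi^k$ varies by $O(\beta^2)$ on it. So one partial derivative of one component of $\Phi^kx-x$ has modulus $\geq c\beta$ on the whole cube. The relative measure of ${\cal X}_k$ in the cube is then $O(L/\beta^{35})=O(\beta)$. Hence $|\bigcup_k{\cal X}_k|=O(N\beta)$.

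Let $x_0$ lie outside this union, and suppose that the event occurs. Apply Lemma \ref{lin} with $v_k=-e_k$ and $s=C\beta^{50}$. We get $|x_k-\bar x_k|\leq C\beta^{39}<\beta L$. So the $L$-cell $\Delta_k$ of $x_k$ is that of $\bar x_k$, and it is determined by $x_0$. We also get $M_{m,k}=\bar M_{m,k}+O(\beta^{18})$, and
$$
x_n=\bar x_n+\sum_{k<n}\bar M_{n,k}\,b'_{\Delta_k}+O(\beta^{60}).
$$
By the choice of $x_0$, we have $\bar M_{k,0}=1+O(\beta)$ for $k=n$ and whenever $\Delta_k=\Delta_0$. The coefficient of $b'_{\Delta_0}$ in the sum is therefore
$$
\sum_{k<n,\ \Delta_k=\Delta_0}\bar M_{n,0}\bar M_{k,0}^{-1}=\nu\,(1+O(\beta)),
$$
where $\nu\geq1$ is the number of terms. In other words, repeated visits to $\Delta_0$ add up and cannot cancel. Given the other $b'_\Delta$, the event confines $b'_{\Delta_0}$ to a ball of radius $C\beta^{60}$. This has probability $O(\beta)$, and (\ref{loop}) is proved.

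\medskip
Return times are bounded, so $\E|\Sigma\setminus G_j|\leq CN^3\beta\leq CT^{-17}$. Markov's inequality and the Borel-Cantelli lemma give (\ref{meas}). \sq

\begin{remark}
The regularity of $W$ is limited by Steps 4 and 5. The kicks $b_\Delta$ must be nearly as large as their cells, so that the amplification $\beta^{-5}$ needed in Step 4 is small enough for the linearization of Step 5 to cover all remaining loops.
\end{remark}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}
Let $\lambda_{j+1}^4<\hbar\leq\lambda_j^4$, with $j$ large, and $G=G_j$. With $\kappa=10^{-9}$ we have $T\geq\hbar^{-3\kappa}$. We fix all coefficients except the $\theta_\Delta$ of the layer $j$, and we assume $|\Sigma\setminus G|\leq T^{-16}$. The symbol $\E$ now denotes the mean over these $\theta_\Delta$.

For $0\leq t\leq T$ we use Section 2 with
$$
K=\beta^{-7},\qquad\rho=T^2\lambda,\qquad\varepsilon=\beta .
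$$
Then (\ref{eps}) holds, also with $2K$ in place of $K$. We call a quantity \emph{negligible} if it is $O(\e^{-cT^2})$. Since $|a_t|\leq\e^{CT}$, this property survives multiplication by $a_t$ or by powers of $1/\hbar$.

\subsection{The remainder}
Let $\Gamma(z)=(\pi\hbar)^{-d}\e^{-|z|^2/\hbar}$. The anti-Wick operator
$$
Op^{aw}[f]=Op_\hbar^w[f*\Gamma]=(2\pi\hbar)^{-d}\int f(Y)\langle\cdot,\varphi_Y\rangle\varphi_Y\,dY
$$
has norm at most $\sup|f|$, and
\begin{equation}\label{aw}
\|Op^{aw}[f]\varphi_z\|^2\leq(2\pi\hbar)^{-d}\int|f(Y)|^2\e^{-|Y-z|^2/2\hbar}dY .
\end{equation}
Put $W^\sharp=W*(2\Gamma-\Gamma*\Gamma)$ and $H^\sharp=H_0+W^\sharp$, with propagator $U^\sharp(t)$. All classical quantities remain those of $H$. This convolution preserves polynomials of degree $\leq2$, so $\|W-W^\sharp\|_{L^2}\leq C\hbar^{1+\alpha/2}$. For any unitary $U$ we have $\int\|\hat fU\varphi_X\|^2dX=\|f\|^2_{L^2}$. So Duhamel's formula gives
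\begin{equation}\label{sharp}
\int\sup_{0\leq t\leq T}\|(U(t)-U^\sharp(t))\varphi_X\|^2dX\leq CT^2\hbar^\alpha\leq T^{-14}.
\end{equation}

For a family $u=(u_z)$ in ${\cal S}(\R^d)$ let
$$
\Psi_t[u]=(2\pi\hbar)^{-d}\int_Ge(z,u_z)\,dz,
$$
so that $U_G(t)\varphi_X=\Psi_t[g]$. The usual computation for a wave packet moving along a classical trajectory \cite{cr,ro} gives
\begin{equation}\label{res}
\Bigl(\partial_t+\frac i\hbar\hat H^\sharp\Bigr)\Psi_t[g]=\Psi_t[r],\qquad
r_z=\frac{\dot a_t(z)}{a_t(z)}\,g+i\,Op_1^w[R_z]g,
\end{equation}
where
$$
R_z(Y)=\hbar^{-1}\bigl(H^\sharp(z_t+\sqrt\hbar Y)-H(z_t)-\sqrt\hbar\,\nabla H(z_t)\cdot Y\bigr).
$$
By Taylor's formula, $R_z(Y)-\frac12H''(z_t)Y\cdot Y$ and all its derivatives are $O(\hbar^{\alpha/2}(1+|Y|)^3)$. For the part coming from $W$, the derivatives are put on the convolution kernel. Hence $r_z=r_z^0+O(\hbar^{\alpha/2})$ in ${\cal S}$, and $r_z$ is bounded in ${\cal S}$ by Lemma \ref{graph}. Lemmas \ref{tube} and \ref{gs} then give
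\begin{equation}\label{rz}
r_z=r^0_{z'}+O(\beta)\ \text{ in }{\cal S},\qquad z'\in G,\ z\in{\cal V}(z').
\end{equation}

Call a family $u_z$ \emph{local} if it is bounded in ${\cal S}$, uniformly in all parameters, and has the following property. Suppose that some $\theta_\Delta$ are changed, that $z_t$ and $F_t(z)$ are unaffected, and that $W$ is unchanged on a ball of radius $c\beta\lambda$ around $z_t$. Then $u_z$ changes negligibly in $L^2$. The constant family $g$ is local. So is $r$, by (\ref{aw}) and because $\beta^2\lambda^2/\hbar\geq T^2$.

\subsection{A mean square estimate}
Put $m(X)=\hbar^{-d}\int_{\R^{2d}\setminus G}\gamma(z)dz$. It does not depend on the $\theta_\Delta$, and
\begin{equation}\label{mX}
\int_\Sigma m(X)dX\leq C|\Sigma\setminus G|+C\sqrt\hbar\leq CT^{-16}.
\end{equation}

\begin{proposition}\label{ms}
For local families $u,v$ and $0\leq t\leq T$,
$$
\E\langle\Psi_t[u],\Psi_t[v]\rangle=(2\pi\hbar)^{-2d}\,\E\int_Gdz'\int_{{\cal V}(z')}\langle e(z,u_z),e(z',v_{z'})\rangle dz+O(\beta+m(X)).
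$$
\end{proposition}
{\bf Proof.} The left hand side is an integral over $G\times G$. On both sides, the pairs for which $z$ or $z'$ is outside the ball $B(X,T\sqrt\hbar)$ give a negligible contribution.

Let $z,z'\in G$ be in this ball, with crossing points $x_k,x'_k$. Since $T\sqrt\hbar$ is much smaller than $\beta\lambda$, the regular points $x_0$ and $x'_0$ lie in the same $\lambda$-cell. If $x_k$ and $x'_k$ lie in the same $\lambda$-cell, then $|x_{k+1}-x'_{k+1}|\leq C\lambda$, and the two flight times differ by $O(\lambda)$. Let $n$ be the first index at which the $\lambda$-cells differ. Call the pair \emph{separated} if $n$ exists and $s_n+1<t$. This notion does not depend on the $\theta_\Delta$. If the pair is not separated, then $|z_s-z'_s|\leq CN\lambda<\rho$ on $[0,t]$, so $z\in{\cal V}(z')$.

Consider a separated pair, and let $\Delta$ be the $\lambda$-cell of $x_n$. The cell $\Delta$ and the point $x'_n$ are within $C\lambda$ of $x_n$, so they lie in the $\ell$-cell of $x_n$. By (b), neither trajectory crosses this $\ell$-cell at another index. Hence the first trajectory crosses $\Delta$ exactly once, before time $t-1$, and the second one does not cross it. All other crossings take place in the cores of other $\lambda$-cells. So $z_t$ and $z'_t$ are at distance $\geq c\beta\lambda$ from the support of the term of $W$ which contains $\theta_\Delta$.

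It follows that, up to a negligible error, $\langle e(z,u_z),e(z',v_{z'})\rangle$ depends on $\theta_\Delta$ only through the factor $\e^{-i\theta_\Delta/\hbar}$. By (\ref{char}) its expectation is negligible. So on the left hand side we may keep only the pairs which are not separated.

The right hand side contains two further kinds of pairs.

The first kind are the separated pairs with $z\in{\cal V}(z')$. For them $|z_{s_n}-z'_{s_n}|\geq c\beta\lambda$, since the second trajectory does not cross $\Delta$. By (\ref{flat}), $|\zeta|\geq c\beta\lambda/K\geq\sqrt\hbar/\beta$. By (\ref{abs}) and Proposition \ref{one}(i) they contribute $O(\beta)$.

The second kind are the pairs with $z'\in G$ and $z\in{\cal V}(z')\setminus G$. Then $z$ is $2K$-stable and $z'\in{\cal V}(z)$. We integrate first in $z'$, using (\ref{abs}) and Proposition \ref{one}(i) with $z$ and $z'$ exchanged. This gives $O(m(X))$. \sq

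\subsection{Error estimates}
By (\ref{res}) and Duhamel's formula,
\begin{equation}\label{duh}
\sup_{0\leq t\leq T}\|U^\sharp(t)\varphi_X-U_G(t)\varphi_X\|\leq{\cal E}(X):=\|\varphi_X-\Psi_0[g]\|+\int_0^T\|\Psi_t[r]\|dt .
\end{equation}
The Fourier-Bargmann transform is an isometry, so $\|\varphi_X-\Psi_0[g]\|^2\leq m(X)$. Apply Proposition \ref{ms} with $u=v=r$, and evaluate the inner integral by Proposition \ref{one}(ii) and (\ref{rz}). The main term vanishes by (\ref{r0}). Thus $\E\|\Psi_t[r]\|^2\leq C(\beta+m(X))$, and (\ref{mX}) gives
\begin{equation}\label{EE}
\E\int_\Sigma{\cal E}(X)^2dX\leq CT^{-14}.
\end{equation}

We now remove the expectation. Let
$$
{\cal Q}(\hbar)=\int_\Sigma\min(1,{\cal E}(X))\,dX,\qquad\text{so that }\ \E{\cal Q}(\hbar)\leq CT^{-7}.
$$
Group the $\theta_\Delta$ according to the energy interval of $\Delta$, which has length $\lambda$. This gives $O(1/\lambda)$ independent groups. Suppose that one group is changed, and that $H_0(X)+W(X)$ is at distance $\geq\lambda$ from its interval before the change. Energy is conserved, so the trajectories issued from $B(X,T\sqrt\hbar)$ stay at distance $\geq c\lambda$ from the region where $W$ has changed. Hence ${\cal E}(X)$ changes negligibly. The remaining $X$ have measure $O(\lambda)$, so ${\cal Q}(\hbar)$ changes by $O(\lambda)$.

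McDiarmid's inequality \cite{mc} states that a function of independent variables, which changes by at most $c_i$ when the $i$-th variable is changed, deviates from its mean by more than $s$ with probability at most $2\exp(-2s^2/\sum c_i^2)$. Therefore
\begin{equation}\label{conc}
\mathbb P\bigl(|{\cal Q}(\hbar)-\E{\cal Q}(\hbar)|>\beta\bigr)\leq2\exp(-c\beta^2/\lambda)\leq2\e^{-T^2}.
\end{equation}

On the interval $]\lambda_{j+1}^4,\lambda_j^4]$ the set $G$ and the classical quantities do not depend on $\hbar$. Differentiating under the integral sign, we see that $\Psi_t[g]$ and $\Psi_t[r]$ are Lipschitz in $\hbar$, with values in $L^2$ and constant $\e^{CT}$. So it is enough to use (\ref{conc}) at $\e^{CT}$ values of $\hbar$. Outside an event of probability $\e^{-T}$ we get ${\cal Q}(\hbar)\leq CT^{-7}$ on the whole interval.

By (\ref{meas}) and the Borel-Cantelli lemma, for almost every $W$ this bound holds for all large $j$. With (\ref{sharp}), (\ref{duh}) and Markov's inequality, it implies
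$$
\sup_{0\leq t\leq T}\|U(t)\varphi_X-U_G(t)\varphi_X\|\leq T^{-3}
$$
for all $X\in\Sigma$ outside a set of measure $CT^{-4}$. Since $T\geq\hbar^{-3\kappa}$, Theorem \ref{T1} is proved. \sq

\subsection{Correlation functions}
We may assume that $f_1,f_2$ are real with $C^{2d}$ norms at most $1$. Exchanging them if necessary, we may assume $t\geq0$. Since $\|f_i-f_i*\Gamma\|_{L^2}=O(\hbar)$, we can replace $\hat f_i$ by $Op^{aw}[f_i]$ with an error $O(\hbar)$. By (\ref{sharp}) the normalized trace in Theorem \ref{T2} is then, up to $O(T^{-7})$,
$$
{\cal C}(f_1,f_2)=\int f_1(X)\,\bigl\langle Op^{aw}[f_2]U^\sharp(t)\varphi_X,U^\sharp(t)\varphi_X\bigr\rangle\,dX .
$$
The scalar product in this formula lies in $[-1,1]$. It differs by at most $2{\cal E}(X)+{\cal E}(X)^2$ from
$$
{\cal Y}(X)=\bigl\langle Op^{aw}[f_2]\Psi_t[g],\Psi_t[g]\bigr\rangle .
$$
Let $\tilde{\cal Y}(X)$ be the point of $[-1,1]$ closest to ${\cal Y}(X)$. Then
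\begin{equation}\label{trunc}
\Bigl|{\cal C}-\int f_1\tilde{\cal Y}\Bigr|\leq3{\cal Q}(\hbar),\qquad
\E\int_\Sigma|{\cal Y}-\tilde{\cal Y}|\leq CT^{-7},
\end{equation}
where the second bound comes from (\ref{EE}).

We have $Op^{aw}[f_2]\Psi_t[g]=\Psi_t[u]$ for a local family $u_z=f_2(z_t)g+O(\sqrt\hbar)$. Propositions \ref{ms} and \ref{one}(ii) give
$$
\E{\cal Y}(X)=(2\pi\hbar)^{-d}\,\E\int_Gf_2(z'_t)\,n(z',X)\,dz'+O(\beta+m(X)),
$$
where, with $f$ and $\mu_t$ as in Proposition \ref{one},
$$
n(z',X)=\overline{a_t(z')}\,\langle\mu_tf,g\rangle\langle g,f\rangle .
$$
By (\ref{abs}) and Proposition \ref{one} with $u=v=g$, we have $|n|\leq C\gamma(z')$. The inversion formula gives
$$
(2\pi\hbar)^{-d}\int n(z',X)\,dX=\overline{a_t(z')}\,\langle\mu_tg,g\rangle=1 .
$$
For $z'\in G$, the point $z'_t$ depends on the $\theta_\Delta$ only up to $O(\lambda^2)$. So, by (\ref{mX}) and (\ref{trunc}), for all values of the $\theta_\Delta$ used to define $z_t$,
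$$
\E\int f_1\tilde{\cal Y}=\int f_1(z)f_2(z_t)\,dz+O(T^{-7}).
$$

The variable $\int f_1\tilde{\cal Y}$ has the same bounded differences as ${\cal Q}(\hbar)$, so it satisfies (\ref{conc}). It is Lipschitz in $(t,\hbar)$ with constant $\e^{CT}$. The set of admissible $f_i$, being bounded in $C^{2d}$ on a bounded subset of $\R^{2d}$, has a $T^{-1}$-net for the uniform norm with at most $\e^{CT}$ elements \cite{kt}. We apply (\ref{conc}) to all $(t,\hbar,f_1,f_2)$ in a product of nets, of total cardinality $\e^{CT}$, and use (\ref{trunc}).

Both ${\cal C}(f_1,f_2)$ and the classical integral are bilinear forms bounded by $C\sup|f_1|\sup|f_2|$. Hence, outside an event of probability $2\e^{-T}$,
$$
\Bigl|{\cal C}(f_1,f_2)-\int f_1(z)f_2(z_t)\,dz\Bigr|\leq C/T
$$
for all admissible $f_1,f_2$, all $t\in[0,T]$ and all $\hbar\in\,]\lambda_{j+1}^4,\lambda_j^4]$. The Borel-Cantelli lemma completes the proof of Theorem \ref{T2}. \sq

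\begin{remark}
The estimates for the layer $j$ hold for all values of the other layers, in particular when they vanish. So, if the perturbation is allowed to depend on $\hbar$, both theorems hold with the $C^\infty$ function $W_j$ alone, whose $C^2$ norm is at most $\hbar^\kappa$.
\end{remark}

\end{document}
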